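\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem*{theoflow}{Theorem 3$'$}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\Y{\mathcal Y}
\def\Diff{\operatorname{Diff}}
\def\Int{\operatorname{int}}
\def\ol{\overline}

\begin{document}
\sloppy
\title{Topological conjugacy of Morse-Smale diffeomorphisms is undecidable in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every closed manifold of dimension at least four there is no algorithm which decides whether two Morse-Smale diffeomorphisms are topologically conjugate. This holds already for gradient-like diffeomorphisms of $S^4$ with six fixed points, even when one of the two maps is fixed. Moreover, every recursively enumerable equivalence relation reduces to this conjugacy problem. Hence no complete invariant consisting of finite data can be both computed and compared. The same is true for gradient-like flows in dimension at least five.
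\end{abstract}

{\bf Key words}: Morse-Smale diffeomorphism, topological classification, heteroclinic intersection, word problem

\tableofcontents

\section{Informal statement of the results}

A classification of dynamical systems should attach a finite object to each system and tell us when two such objects describe the same dynamics. For a Morse-Smale (MS) diffeomorphism of the circle, the object is the rotation number together with the number of periodic orbits. For surfaces, Grines, Pochinka and van Strien \cite{GPS} propose a finite collection of tori and curves, called a {\em scheme}, as the counterpart of a kneading invariant. MS diffeomorphisms are the simplest structurally stable systems and form only countably many conjugacy classes, so one may hope for such a theory on every manifold.

The {\em aim} of this paper is to show that from dimension four on no such theory exists. Let $M$ be any closed connected smooth manifold of dimension $n$. Informally speaking, we have

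\medskip\noindent
{\bf Theorem A (No classification algorithm)} {\em If $n\ge4$, there is a gradient-like MS diffeomorphism $f_0$ of $M$ such that no algorithm decides whether a given gradient-like MS diffeomorphism of $M$ is topologically conjugate to $f_0$.}

\medskip\noindent
{\bf Theorem B (Universality)} {\em If $n\ge4$, then for every recursively enumerable equivalence relation $E$ on $\mathbb N$ one can compute a sequence of gradient-like MS diffeomorphisms $f_1,f_2,\dots$ of $M$ such that $f_i$ is topologically conjugate to $f_j$ if and only if $iEj$.}

\medskip\noindent
{\bf Theorem C (Flows)} {\em If $n\ge5$, both statements hold for topological equivalence of MS flows without closed orbits.}

\medskip
The diffeomorphisms are given by polynomials with rational coefficients; on the sphere they have the form $x\mapsto P(x)/|P(x)|$. On $S^n$ their non-wandering set consists of {\em six fixed points}: two sources, two sinks and two saddles. The formal statements are Theorems~\ref{t.main} and 3$'$ in Subsection~\ref{ss.main}.

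Theorem A does not depend on the shape of a proposed invariant. It excludes graphs, diagrams and schemes alike, provided that they can be computed from the map and compared by an algorithm. An infinite list of computable invariants does not suffice either (Remark~\ref{r.list}). Theorem B shows that the classification of these six-point diffeomorphisms of $S^4$ contains, for example, the classification of all finitely presented groups up to isomorphism.

Two saddles is the least number that allows a heteroclinic intersection. Without such intersections, the classification on $S^n$ is as simple as one could wish. The table summarises the situation.

\begin{center}\small
\begin{tabular}{|l|l|}
\hline MS diffeomorphisms & complete invariant\\
\hline $n=1$ & rotation number and finite data\\
\hline $n=2$ & finite combinatorial data \cite{BL,GPS}\\
\hline $n=3$ & two laminations in a $3$-manifold \cite{BGP}\\
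\hline $S^n$, $n\ge4$, no heteroclinic intersections & a tree, compared in linear time \cite{GGPM}\\
\hline $S^n$, $n\ge4$, two saddles & no effective one (this paper)\\
\hline
\end{tabular}
\end{center}

We do not decide whether an algorithm exists for diffeomorphisms in dimension three or for flows in dimension four.

\section{History of the problem of classifying MS systems effectively}

\paragraph{Surfaces and 3-manifolds.} Smale \cite{Sm62} proposed to classify diffeomorphisms up to topological conjugacy. For MS flows on surfaces, finite invariants were found by Leontovich and Mayer, by Peixoto, and by Oshemkov and Sharko; see the survey \cite{GGZP}. Bonatti and Langevin \cite{BL} gave a finite description of structurally stable surface diffeomorphisms, and B\'eguin \cite{Be} gave an algorithm for comparing their geometric types. The approach of \cite{GPS} uses instead the space of wandering orbits and the projections of separatrices to it. In dimension three this method was developed by Bonatti and Grines \cite{BG}, and it led to the complete invariant of Bonatti, Grines and Pochinka \cite{BGP}.

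\paragraph{Higher dimensions.} For $n\ge4$, most classification results assume that there are no heteroclinic intersections \cite{GGZP}. Under this assumption, Grines, Gurevich, Pochinka and Malyshev \cite{GGPM} classified orientation preserving MS diffeomorphisms of $S^n$ by coloured trees with an automorphism. Recently Gurevich \cite{Gu} studied flows on $4$-manifolds with two saddles joined by heteroclinic curves, and found infinitely many classes on $S^4$ with three such curves.

\paragraph{Impossibility results.} Foreman and Gorodetski \cite{FG} and Peng \cite{Pe} showed that arbitrary diffeomorphisms admit no reasonable classification in the sense of descriptive set theory. Those results do not apply to MS diffeomorphisms, which have a locally constant complete invariant with integer values, as is noted in \cite{FG}. Theorem A shows that no such invariant is computable. For homeomorphisms of the Cantor set in the Brin--Thompson groups, undecidability of topological conjugacy was proved by Salo \cite{Sa}.

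The closest topological results are the unsolvability of the homeomorphism problem (Markov and Novikov; see \cite{FHK}) and of the unknotting problem for spheres of dimension at least three in codimension two \cite{NW}. Gordon has proved the unsolvability of the unknotting problem for surfaces of large genus in $S^4$; see the account in \cite{Go}. These theorems do not by themselves give Theorem A, because MS systems built from two descriptions of the same manifold or knot need not be conjugate. In our examples the manifold and the fixed points stay the same, and only the mutual position of two hypersurfaces varies.

\paragraph{Ideas used below.} Our auxiliary group is a variant of the fibre product of Mihailova and of its use by Miller \cite{Mi}. Its relations are produced by Casson's finger moves \cite{Ca} and read off fibrewise, as in the Zariski--van Kampen method. Lemma~\ref{l.engulf} is a smooth form of the classical engulfing of collapsible polyhedra. Changing a diffeomorphism in one fundamental domain and reading the result in the orbit space is the method of \cite{BG,BGP,GPS}. The main new points are Theorem~\ref{t.cell}, which realises the auxiliary group using only two domains in $\R^4$, and the marking in Theorem~\ref{t.pairs}.

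\section{The word problem as a conjugacy problem}

Throughout, $d\ge4$. For an open set $U$, let $\Diff_c(U)$ be the group of $C^\infty$ diffeomorphisms with compact support in $U$, extended by the identity. Let $\D(U)$ be the subgroup of those joined to the identity by a compactly supported isotopy.

We use two general position facts in $d$-manifolds. Removing an arc, or a tubular neighbourhood of a properly embedded arc, changes neither connectedness nor $\pi_1$. Embedded arcs which are homotopic relative to their ends are isotopic. For these facts, isotopy extension and uniqueness of tubular neighbourhoods, see \cite{Hi}.

\subsection{Pairs of domains and their cells: statement of Theorem~\ref{t.cell}}

Fix disjoint closed round discs $D^u,D^s\subset\R^{d-1}$, and let $C^u=D^u\times\R$ and $C^s=D^s\times\R$ be the corresponding cylinders in $\R^d$.

\begin{defi}[Pair of domains]
A {\em pair} consists of domains $N^u=g^u(C^u)$ and $N^s=g^s(C^s)$ with transverse boundaries, where $g^u,g^s\in\D(\R^d)$. The components of the compact manifold $\partial N^u\cap\partial N^s$ are {\em edges}. The components of $\partial N^s\setminus\partial N^u$ and of $\partial N^u\setminus\partial N^s$ are {\em faces}. The components of $\R^d\setminus(N^u\cup N^s)$ are {\em cells}.
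\end{defi}

Later $\partial N^u$ and $\partial N^s$ will be the traces of an unstable and a stable manifold in a fundamental domain.

Let $G$ be a finitely presented group. After adding inverses as new generators, we may assume that $G$ has generators $x_1,\dots,x_l$ which generate it as a monoid, that all relators are non-empty positive words, and that each generator occurs in a relator. A {\em word} will mean a positive word in the $x_i$, possibly empty.

Introduce a letter $y$ for each position in each relator, and let $x_{\lambda(y)}$ be the generator in that position. Let $\Y$ be the set of these letters. For a relator $R$, let $\bar R$ be the product of its positions in their natural order.

\begin{defi}[The group $H$]
The group $H$ has the generating set $\A=\{t\}\cup\Y\cup\{b_1,\dots,b_l\}$ and the relations
$$\text{(1)}\ [y,b_i]=1,\qquad \text{(2)}\ [t,\,y\,b_{\lambda(y)}]=1,\qquad \text{(3)}\ [\bar R,t]=1,$$
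for all $y\in\Y$, all $i$ and all relators $R$.
\end{defi}

For each $i$ fix $y_i\in\Y$ with $\lambda(y_i)=i$. For a word $w$, let $\hat w$ be obtained by replacing each $x_i$ by $y_i$, and put
$$c_w=\hat w\,t\,\hat w^{-1}\in H.$$

\begin{theo}\label{t.cell}
There are a pair $(N^u,N^s)$, a cell $X$, a compact set $Z\subset\Int N^u\cup\Int N^s$ and homomorphisms
$$H\xrightarrow{\ \iota\ }\pi_1(X)\longrightarrow\pi_1(\R^d\setminus Z)\xrightarrow{\ \rho\ }H$$
whose composition is the identity. Here the middle map is induced by inclusion.
\end{theo}

The proof is given in Section~\ref{s.cell}.

\subsection{Marked pairs: statement of Theorem~\ref{t.pairs}}\label{ss.marked}

Let $N$ be one of the domains of a pair, and take an embedded arc which starts on $\partial N$ and is otherwise disjoint from $N$. To {\em push a finger} along the arc is to add to $N$ a thin rounded tube around it. This can be done by an element of $\D(\R^d)$. If the arc is transverse to the other boundary and its ends lie off that boundary, the result is again a pair, with one new edge $S^{d-2}$ for each crossing.

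\paragraph{Two small faces.} Start with the pair of Theorem~\ref{t.cell}. The set $\R^d\setminus N^s$ is connected and meets $\Int N^u$. So we can push a finger of $N^s$ along an arc which passes through $\Int N^u$ and ends in $X$. The part of its boundary beyond the last crossing of $\partial N^u$ is a face $F^s$ whose closure is a $(d-1)$-disc. In the same way push a finger of $N^u$, avoiding the first finger, to obtain a disc face $F^u\subset\partial N^u$.

Call the new pair $(N^u,N^s_0)$, and let $m_0$ be the number of its edges. What remains of $X$ is a cell $X_0$, adjacent to both $F^s$ and $F^u$, with $\pi_1(X_0)=\pi_1(X)$.

\paragraph{The marking.} Fix a path $\varepsilon^-\varepsilon^+$ in $\ol X_0$, where $\varepsilon^-$ runs from $F^s$ to the base point and $\varepsilon^+$ from the base point to $F^u$. A path in $\ol X_0$ from $F^s$ to $F^u$ has {\em class} $h\in H$ if it is homotopic to $\varepsilon^-\iota(h)\varepsilon^+$ with its ends staying on these faces.

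List $\{1\}\cup\A$ as $a_0,a_1,\dots$. Choose disjoint properly embedded arcs in $\ol X_0$ from $F^s$ to $F^u$, namely $2(m_0+j)$ arcs of class $a_j$ for each $j$, and one further {\em special} arc $e$ of class $1$. Push fingers of $N^s_0$ along all of them, each ending just beyond $F^u$. From now on $(N^u,N^s)$ denotes the resulting {\em marked pair}, and $\theta$ will denote a diffeomorphism that reroutes its special finger. Applying an element of $\D(\R^d)$ to the whole picture, we may assume that
$$N^u=C^u,\qquad N^s=g(C^s),\qquad g\in\D(\R^d).$$

\paragraph{Rerouting the special finger.} Let $T\cong[0,1]\times D^{d-1}$ be a segment of the special finger lying in $X_0$, with core $e\cap T$. The closure of $N^s\setminus T$ has two components: the main body and the tip of the finger. Join them by an arc $\beta$ which misses $T$ and meets $N^s$ only at its ends. Put
$$N^*=\ol{N^s\setminus T}\cup\beta,\qquad \Omega=\R^d\setminus N^*.$$
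The set $N^*$ is path connected. The set $\Omega$ is simply connected, because it is obtained from $\R^d\setminus C^s\simeq S^{d-2}$, up to diffeomorphism, by removing a closed ball and an arc.

\begin{defi}[Admissible diffeomorphism]
A map $\theta\in\Diff_c(\Omega)$ is {\em admissible} if $\theta(T)\cap N^u=\emptyset$. In this case $\theta(T)\subset X_0$, and $\theta(\partial N^s)$ is transverse to $\partial N^u$. We say that $\theta$ has {\em type} $w$ if the arc $\theta(e)$ has class $c_w$.
\end{defi}

Every type occurs, by Lemma~\ref{l.exist} below.

\begin{defi}[Completion]
A {\em completion} is a closed $d$-manifold $\hat V$ containing $\R^d$ as an open subset, together with disjoint compact smooth domains that meet $\R^d$ in $C^u$ and $C^s$. The domains of any pair extend to $\hat V$, and we keep their names.
\end{defi}

\begin{theo}\label{t.pairs}
Let $\theta,\theta'$ be admissible of types $u,v$, and let $\hat V$ be a completion. The following are equivalent:
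\begin{enumerate}
\item[(i)] $u=v$ in $G$;
\item[(ii)] $\theta'=k\theta k'$ for some $k\in\Diff_c(\R^d\setminus N^u)$ and $k'\in\Diff_c(\R^d\setminus N^s)$;
\item[(iii)] some homeomorphism of $\hat V$ preserves $\partial N^u$ and sends $\theta(\partial N^s)$ to $\theta'(\partial N^s)$.
\end{enumerate}
\end{theo}

The proof is given in Section~\ref{s.pairs}.

\subsection{Realising a group by MS systems: statement of Theorem~\ref{t.main}}\label{ss.main}

The {\em index} of a hyperbolic periodic point $p$ is $\dim W^u_p$. An MS diffeomorphism is {\em gradient-like} if $W^u_p\cap W^s_q\ne\emptyset$ and $p\ne q$ imply that $p$ has greater index than $q$. We use the structural stability of MS systems \cite{PS,Ro}: every $C^1$-close system is MS, and is conjugate (for flows, equivalent) to the given one by a homeomorphism close to the identity. In particular, the conjugacy class is constant along a path of MS diffeomorphisms.

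By {\em semi-algebraic} we mean definable by polynomial equations and inequalities with rational coefficients. By Nash's construction \cite{Na}, in which the approximating polynomials can be taken rational, every closed manifold is diffeomorphic to a smooth semi-algebraic submanifold $M\subset\R^N$. Fix such a model, and let $\pi$ be the nearest point retraction of a neighbourhood onto $M$.

An {\em algebraic diffeomorphism} is a diffeomorphism of the form $\pi\circ P|_M$, where $P$ is a polynomial map with rational coefficients. Such diffeomorphisms are $C^1$-dense, so every conjugacy class of MS diffeomorphisms contains one. Algorithms receive and output the coefficients of $P$.

\begin{theo}\label{t.main}
Let $M$ be closed and connected, $n=\dim M\ge4$, and let $G$ be a finitely presented group. There is an algorithm which assigns to each word $w$ an algebraic gradient-like MS diffeomorphism $F_w$ of $M$ such that
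$$F_u\text{ is topologically conjugate to }F_v\iff u=v\text{ in }G.$$
All periodic points of $F_w$ are fixed, and their number depends only on $M$. For $M=S^n$ there are six, of indices $0,0,1,n-1,n,n$.
\end{theo}

A $C^1$ vector field on $M$ is {\em computable} if a program produces rational polynomial approximations of it with any required $C^1$ accuracy.

\begin{theoflow}
If $n\ge5$, there is an algorithm which assigns to each word $w$ a computable MS vector field $\xi_w$ without closed orbits, such that $\xi_u$ and $\xi_v$ are topologically equivalent if and only if $u=v$ in $G$. On $S^n$ each $\xi_w$ has six zeros.
\end{theoflow}

Both theorems are proved in Section~\ref{s.main}. They imply Theorems A, B and C as follows. Miller \cite{Mi} (see also \cite{NS}) constructed a finitely presented group $G$ with this property: for each recursively enumerable equivalence relation $E$ there is a computable sequence of words $w_i$ such that $iEj$ if and only if $w_i=w_j$ in $G$. In particular, the word problem of $G$ is unsolvable. For Theorem A let $f_0$ correspond to the empty word, and for Theorem B take $f_i=F_{w_i}$. Theorem C follows in the same way from Theorem 3$'$.

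\begin{rema}\label{r.list}
Suppose that one algorithm computes integer valued conjugacy invariants $I_1,I_2,\dots$ of algebraic MS diffeomorphisms. Then some $F_w$ is not conjugate to $f_0$, although $I_j(F_w)=I_j(f_0)$ for all $j$. Otherwise both the trivial and the non-trivial words of $G$ would be recursively enumerable, and the word problem would be solvable.
\end{rema}

\begin{example}
For $G=\langle x\mid xx\rangle$, the group $H$ has four generators $t,y,y',b$ and the five relators $[y,b]$, $[y',b]$, $[t,yb]$, $[t,y'b]$, $[yy',t]$. For $d=4$, the set $Z$ constructed below consists of four $2$-spheres with one local modification for each relator. The maps $F_{x^j}$ fall into exactly two conjugacy classes, according to the parity of $j$.
\end{example}

\section{Proof of Theorem~\ref{t.cell}: a cell with a prescribed group}\label{s.cell}

The plan is to realise $H$ in the complement of a polyhedron $Z$ of codimension two, and to split $Z$ into two parts, each of which can be swallowed by a cylinder.

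\begin{lemm}\label{l.engulf}
Let $A$ be a compact polyhedron in a connected open set $U\subset\R^d$, and suppose that $A$ collapses to a finite set. For every non-empty open set $O\subset U$ there is $g\in\D(U)$ with $g(A)\subset O$.
\end{lemm}

\begin{proof}
Take a linear triangulation in which the collapse is simplicial \cite{Hu}, and use induction on the number of elementary collapses. The case of a finite set is clear.

Let $A=A'\cup\Delta$, where the simplex $\Delta=p*\Delta_0$ has the free face $\Delta_0$ and $A'\cap\Delta=p*\partial\Delta_0$. By induction, $g'(A')\subset O$ for some $g'\in\D(U)$. Let $\zeta$ be the vector from the barycentre of $\Delta_0$ to $p$. On $\Delta$, let $\tau$ be the least barycentric coordinate at a vertex of $\Delta_0$, multiplied by the number of these vertices. Then $0\le\tau\le1$, the zero set of $\tau$ is $A'\cap\Delta$, and $\tau$ decreases with unit speed along $\zeta$.

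Choose $\delta>0$ with $g'(\{\tau\le\delta\})\subset O$. Let $\chi\ge0$ be a smooth function with compact support in $U\setminus A'$, equal to $1$ on $\{\tau\ge\delta\}$. The time-one map $g''$ of the field $\chi\zeta$ fixes $A'$ and sends $\Delta$ into $\{\tau\le\delta\}$. Take $g=g'g''$.
\end{proof}

Order $\A$ as follows: first $t$, then the positions of the relators, one relator after another, and then the $b_i$. For $I\subset\A$, let $\Pi I$ be the product of its elements in increasing order. Each relation $r$ of $H$ has the form $[\Pi I_r,\Pi J_r]=1$, where
\begin{center}
\begin{tabular}{lll}
(1)&$I_r=\{y\}$,&$J_r=\{b_i\}$;\\
(2)&$I_r=\{t\}$,&$J_r=\{y,b_{\lambda(y)}\}$;\\
(3)&$I_r=\{\text{positions of }R\}$,&$J_r=\{t\}$.
\end{tabular}
\end{center}
In each case one of the two sets entirely precedes the other.

\medskip\noindent{\bf Step 1. The polyhedron $Z$.}
Let $E\subset\mathbb C$ be a large square centred at $0$, and let $S=\partial[0,1]^{d-1}$, a sphere of dimension $d-2\ge2$. The $d$-sphere $\partial([0,1]^{d-1}\times E)$ is the union of $S\times E$ and $[0,1]^{d-1}\times\partial E$. Removing an interior point of the second piece, we regard $S\times E$ as a polyhedron in $\R^d$. The second piece is attached by cells of dimension at least three. Hence, for compact $Z\subset S\times\Int E$, the set $W=(S\times E)\setminus Z$ has the same fundamental group as $\R^d\setminus Z$.

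Place points $p_a$, $a\in\A$, on the real axis in increasing order, and let $z_0=-2i$. For a relation $r$, write $I=I_r$ and $J=J_r$, and put
$$q_I=p_{\min I}-i,\qquad q_J=p_{\min J}-i.$$
The cone with vertex $q_I$ over the points $p_a$, $a\in I$, is disjoint from the corresponding cone for $J$.

Choose pairwise disjoint PL $(d-2)$-balls $\Delta_r\subset S$ and smaller balls $\Delta'_r\subset\Int\Delta_r$. Identify $\ol{\Delta_r\setminus\Delta'_r}$ with $\partial\Delta_r\times[0,1]$, with coordinate $s$ equal to $0$ on $\partial\Delta_r$. Choose a PL map $\psi_r$ from $\Delta'_r$ to the $\frac14$-neighbourhood of the segment $[q_I,q_J]$ such that:
\begin{itemize}
\item $\psi_r=q_J$ near $\partial\Delta'_r$;
\item along some arc from $\partial\Delta'_r$ to an interior point $u_r$, the value of $\psi_r$ runs along the segment from $q_J$ to $q_I$, reaching $q_I$ only at $u_r$;
\item near $u_r$, the map $\psi_r$ is affine of rank two.
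\end{itemize}
Such a map exists because $d-2\ge2$ and the target is convex.

Define $\varphi_a\colon S\to E$ to be equal to $p_a$, except on the balls $\Delta_r$ with $a\in I_r\cup J_r$. On such a ball put
$$\begin{array}{lll}
a\in I:&\varphi_a=(1-s)p_a+sq_I\text{ on the collar},&\varphi_a=q_I\text{ on }\Delta'_r;\\
a\in J:&\varphi_a=(1-s)p_a+sq_J\text{ on the collar},&\varphi_a=\psi_r\text{ on }\Delta'_r.
\end{array}$$
Let $Z$ be the union of the graphs of the $\varphi_a$. Thus over $\Delta_r$ the sheets in $I$ merge into one sheet, the sheets in $J$ merge into another, and the second merged sheet is pushed through the first.

The section $S\times\{z_0\}$ lies in $W$ and is simply connected. We use it to identify base points.

\medskip\noindent{\bf Step 2. The relations hold in $\pi_1(W)$.}
Over $S_0=\ol{S\setminus\bigcup\Delta_r}$, the space $W$ is the product $S_0\times F$, where $F=E\setminus\{p_a:a\in\A\}$. Let $\ell_a\in\pi_1(F)$ run straight from $z_0$ towards $p_a$, clockwise around it, and back. These loops freely generate $\pi_1(F)$.

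Over the collar of $\Delta_r$, the space $W$ is $\partial\Delta_r\times W_r$ for a manifold $W_r\subset[0,1]\times E$. The part $s<1$ of $W_r$ is a product, and the part $s=1$ lies in its boundary. So the inclusion of $F$ at $s=0$ is a homotopy equivalence.

Let $F_r$ be the fibre at $s=1$, and let $\ell_I,\ell_J\in\pi_1(F_r)$ be the straight clockwise loops around $q_I,q_J$. In $W_r$, the loop $\ell_I$ is homotopic to the loop in $F$ which goes to $q_I$ and around the cone for $I$. Since $F$ has no punctures below the real axis, that loop is $\prod_{a\in I}\ell_a$, in increasing order. Similarly $\ell_J=\prod_{a\in J}\ell_a$.

Now transport $\ell_I$ and $\ell_J$ along the arc leading to $u_r$. They become loops in a small neighbourhood of $(u_r,q_I)$, joined to the section by a common path. In this neighbourhood $Z$ consists of two transverse planes of codimension two, whose complement has fundamental group $\Z^2$. Hence $\ell_I$ and $\ell_J$ commute, and $a\mapsto\ell_a$ defines a homomorphism $H\to\pi_1(W)$.

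\medskip\noindent{\bf Step 3. The homomorphism $\rho$.}
Define $\rho\colon\pi_1(F)\to H$ by $\ell_a\mapsto a$. Extend it to $S_0\times F$ and to each $\partial\Delta_r\times W_r$ by projecting to the second factor. This also defines $\rho$ on $\pi_1(F_r)$.

It remains to extend $\rho$ over the part of $W$ above $\Delta'_r$. Cut this part, and also $F_r$, along $\operatorname{Im}z=-\frac12$. The cuts are contractible, so both fundamental groups are free products of an upper and a lower factor. The upper piece is the product of $\Delta'_r$ with the upper piece of $F_r$, so the upper factors coincide.

The lower piece is the complement of the graphs $z=q_I$ and $z=\psi_r(u)$. The winding numbers of $z-q_I$ and $z-\psi_r(u)$ give a homomorphism from its fundamental group to $\Z^2$ which sends $\ell_I,\ell_J$ to a basis. Send this basis to the commuting elements $\Pi I,\Pi J$ of $H$. By Step 2, this extends $\rho$ on $\pi_1(F_r)$.

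The pieces meet in products of a sphere with a fibre. On each such product the two definitions agree, because they agree on the fibre and kill all loops in the section. By van Kampen's theorem we obtain $\rho\colon\pi_1(W)\to H$ with $\rho(\ell_a)=a$.

\medskip\noindent{\bf Step 4. Splitting $Z$ into two parts.}
For each $a$, choose a PL $(d-2)$-ball $A_a\subset S$ whose interior contains every $\Delta_r$ with $a\in I_r$, and which misses all other $\Delta_r$. One can thicken a tree joining these balls. The closure $B_a$ of its complement is also a ball. Let $A$ be the union of the graphs of $\varphi_a|_{A_a}$, and let $B$ be the union of the graphs of $\varphi_a|_{B_a}$. Then $Z=A\cup B$.

Two of the balls forming $A$ can meet only over some $\Delta'_r$ with both letters in $I_r$. So they must be positions of the same relator. Each component of $A$ is therefore a single ball, or several balls sharing one common interior ball.

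Two of the balls forming $B$ can meet only over some $\Delta'_r$ with both letters in $J_r$. So they must be $y$ and $b_{\lambda(y)}$. Each component of $B$ is therefore the ball for $t$, or the ball for some $b_i$ with the balls for $y\in\lambda^{-1}(i)$ attached to it along disjoint interior balls.

A PL ball collapses to any ball of the same dimension in its interior. Hence both $A$ and $B$ collapse to finite sets.

\medskip\noindent{\bf Step 5. The domains.}
Choose a connected compact polyhedron $K\subset\R^d\setminus Z$ of dimension at most two which contains the loops $\ell_a$ and null-homotopies of all relators of $H$. After a translation, $K$ misses $C^u\cup C^s$. The set $U=\R^d\setminus K$ is connected.

By Lemma~\ref{l.engulf}, there are $g^u,g^s\in\D(U)$ with $A\subset\Int g^u(C^u)$ and $B\subset\Int g^s(C^s)$. A small perturbation makes the boundaries transverse. The resulting domains miss $K$, so $K$ lies in a cell $X$. The assignment $\iota(a)=\ell_a$ defines a homomorphism $H\to\pi_1(X)$, and Step 3 finishes the proof. \qed

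\section{Proof of Theorem~\ref{t.pairs}: classifying marked pairs}\label{s.pairs}

\begin{lemm}\label{l.group}
We have $c_u=c_v$ in $H$ if and only if $u=v$ in $G$. The elements $a_0,a_1,\dots$ of $H$ are pairwise distinct.
\end{lemm}

\begin{proof}
The second statement holds because $\A$ is a basis of the abelianisation.

Let $H$ act on $G\sqcup\{*\}$ as follows. The letter $y$ multiplies on the left by $x_{\lambda(y)}$, the letter $b_i$ multiplies on the right by $x_i^{-1}$, and both fix $*$. The letter $t$ transposes $1$ and $*$. Relation (1) holds clearly. Relations (2) and (3) hold because $yb_{\lambda(y)}$ and $\bar R$ fix both $1$ and $*$. The element $c_w$ transposes $w$ and $*$, so $c_u=c_v$ implies $u=v$.

Conversely, in the free group $F(\Y)$ consider the subgroup $L$ of elements whose images in $H$ commute with $t$. By (1), conjugation by $y$ and conjugation by $yb_{\lambda(y)}$ agree on the image of $F(\Y)$. So $L$ is normal, by (2). It contains each $\bar R$. If $\lambda(y)=\lambda(y')=i$, it also contains $yy'^{-1}$, whose image is $(yb_i)(y'b_i)^{-1}$. These elements normally generate the kernel of $F(\Y)\to G$. Thus $u=v$ implies $\hat v^{-1}\hat u\in L$, that is, $c_u=c_v$.
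\end{proof}

The implication (ii)$\Rightarrow$(iii) is immediate: use $k$. Put $Y=X_0\setminus N^*$. By general position, $\pi_1(Y)=\pi_1(X_0)$.

\medskip\noindent{\it Sufficiency: (i)$\Rightarrow$(ii).}
By Lemma~\ref{l.group}, the arcs $\theta(e)$ and $\theta'(e)$ have the same class. Since $F^s$ and $F^u$ are discs, these arcs are homotopic in $\ol X_0$ relative to their ends. They coincide near $N^*$. Hence their middle parts are homotopic in $Y$, and so they are isotopic in $Y$.

Take a slightly thicker tube around $T$ whose images under $\theta$ and $\theta'$ still lie in $X_0$. Apply isotopy extension and the uniqueness of tubular neighbourhoods, relative to the two ends. We obtain $k\in\D(Y)$ such that, on this tube, $\psi=\theta'^{-1}k\theta$ has the form
$$\psi(s,x)=(s,\Lambda(s)x),$$
where $\Lambda$ is a loop in $SO(d-1)$ equal to the identity near $s=0$ and $s=1$.

We claim that $\Lambda$ is contractible. Close up $e\cap T$ by a path in $N^*$, near which $\psi$ is the identity. The derivative of $\psi$ along this closed curve is a loop in $GL_d(\R)$. It is contractible, because $D\psi$ is defined on all of $\R^d$. On the other hand, it represents the image of $\Lambda$ under $\pi_1SO(d-1)\to\pi_1SO(d)$. This map is injective for $d\ge4$, which proves the claim.

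Using a contraction of $\Lambda$, change $k$ near $\theta'(T)$ so that $\psi$ becomes the identity near $T$. Then $\psi$ is the identity near $N^s$, and $\theta'=k\theta\psi^{-1}$. Since $Y$ misses $N^u$, this is (ii).

\medskip\noindent{\it Necessity: (iii)$\Rightarrow$(i).}
We now take faces and cells in $\hat V$. Let $\hat X_0$ be the cell of $(N^u,N^s_0)$ containing $X_0$. Let $\mathcal P$ be the set of homotopy classes of paths from $F^s$ to $F^u$ in the closure of $\hat X_0$, and write $[h]\in\mathcal P$ for the class of $\varepsilon^-\iota(h)\varepsilon^+$.

The set $Z$ lies in a ball in $\R^d$, so van Kampen's theorem extends $\rho$ to $\pi_1(\hat V\setminus Z)$. The closure of $\hat X_0$ misses $Z$. Consequently, $h\mapsto[h]$ is injective.

Consider the domains $N^u$ and $\theta(N^s)$. The marking fingers change $F^s$ and $F^u$ into faces $F^s_\theta$ and $F^u_\theta$. The closure of each is a $(d-1)$-disc with finitely many holes, so it is simply connected. These two faces share one edge for each marking finger, and no other edge.

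Each of them has more than $m_0$ edges in its closure. Every other face is either an old face, with at most $m_0$ edges, or a new disc with one edge. Thus $F^s_\theta$ and $F^u_\theta$ are determined topologically by the two hypersurfaces. So is the cell $X_\theta$ left from $\hat X_0$, since it is the only component of the complement of the hypersurfaces which is adjacent to both faces.

Each common edge determines a homotopy class of paths in $\ol X_\theta$: go inside $\ol{F^s_\theta}$ to that edge, and continue inside $\ol{F^u_\theta}$. Putting back the fingers does not change $\pi_1$. So the classes of paths from $F^s_\theta$ to $F^u_\theta$ in $\ol X_\theta$ are identified with $\mathcal P$, and the class of an edge is that of the core of its finger. We obtain a finite family in $\mathcal P$, consisting of $2(m_0+j)$ copies of $[a_j]$ for each $j$, and one additional element $[c_u]$.

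A homeomorphism as in (iii) therefore induces a bijection $\Phi\colon\mathcal P\to\mathcal P$ which carries this family to the corresponding family for $\theta'$. It also respects the operation $(\gamma_1,\gamma_2,\gamma_3)\mapsto\gamma_1\gamma_2^{-1}\gamma_3$.

In either family, $[a_j]$ is the only element of multiplicity $2(m_0+j)$ or $2(m_0+j)+1$. The additional element is the only one of odd multiplicity. Hence
$$\Phi[a_j]=[a_j]\ \text{ for all }j,\qquad \Phi[c_u]=[c_v].$$
The set of $h$ with $\Phi[h]=[h]$ contains $1$ and $\A$, and is closed under $h_1h_2^{-1}h_3$. So it is all of $H$. It follows that $c_u=c_v$, and Lemma~\ref{l.group} gives $u=v$. \qed

\medskip
We also need to realise all types in a uniform way. Fix a point $o\in e\cap\Int T$. For each $a\in\A$, choose a loop $\nu_a\subset Y$ at $o$ which represents $\iota(a)$ when transported back along $e$ and then along $\varepsilon^-$. Let $e_w$ be the path obtained from $e$ by inserting at $o$ the word $c_w$ in these loops. It has class $c_w$.

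\begin{lemm}\label{l.exist}
There are a compact tube $T^+\subset X_0$ with $T\subset\Int T^+$, and a compact set $\Omega_1\subset\Omega$, with the following property. For every word $w$ and every open neighbourhood $Y'\subset X_0$ of $T^+\cup\bigcup_a\nu_a$, there is an isotopy supported in $\Omega_1$ from the identity to a map $\theta$ such that:
\begin{itemize}
\item $\theta(T^+)\subset Y'$;
\item $\theta(e\cap T^+)$ is homotopic in $Y'$, relative to its ends, to the corresponding part of $e_w$.
\end{itemize}
In particular, $\theta$ is admissible of type $w$.
\end{lemm}

\begin{proof}
Since $\Omega$ is simply connected, the loops $\nu_a$ are contractible in some connected open set $\Omega_0$ with compact closure in $\Omega$. Choose $\delta>0$ so small that the tube $T^+=[-\delta,1+\delta]\times(1+\delta)D^{d-1}$ lies in $X_0$, meets $\ol\Omega_0$ only over $[2\delta,1-2\delta]$, and has its part over $[\delta,1-\delta]$ in $\Omega$.

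Perturb the inserted loop of $e_w$ inside $Y'\cap\Omega_0$ to make $e_w$ an embedded arc. It is homotopic to $e$ by a homotopy taking place in $\Omega_0$. Hence $e_w=\theta_1(e)$ for some $\theta_1\in\D(\Omega_0)$.

The compact set $T^+\setminus\theta_1^{-1}(Y')$ lies in $\Omega_0$ and misses $e$. Contract the cross-sections of $T^+$ towards $e$, sufficiently strongly over $[2\delta,1-2\delta]$. This gives a map $\theta_2$ which fixes $e$ and sends $T^+$ into $T^+\cap\theta_1^{-1}(Y')$. Its isotopy can be supported in a compact subset of $\Omega$ independent of $w$ and $Y'$. Take $\theta=\theta_1\theta_2$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}: realising the diffeomorphisms}\label{s.main}

{\bf Step 1. The initial flow.}
Take a self-indexing Morse function on $M$ with one maximum $\alpha$ and one minimum $\omega$, and a descending MS gradient-like flow for it \cite{Sm61}. On $S^n$, take a function with no other critical points. Let $\Sigma$ be a level between the indices $1$ and $2$. Choose a closed $(n-1)$-disc $B_0\subset\Sigma\cap W^u_\alpha\cap W^s_\omega$ and disjoint smooth closed discs $B^u,B^s\subset\Int B_0$.

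In a flow box below $\Sigma$, over a disc slightly larger than $B^s$, create a sink $\omega'$ and a saddle $\sigma^s$ of index $1$. We use the standard rotationally symmetric birth of a cancelling pair. Orbits through $\Int B^s$ then tend to $\omega'$, orbits through $\partial B^s$ tend to $\sigma^s$, and the other orbits through $B_0$ still tend to $\omega$. The two unstable separatrices of $\sigma^s$ tend to $\omega'$ and $\omega$.

In the same way, with time reversed, create over $B^u$ a source $\alpha'$ and a saddle $\sigma^u$ of index $n-1$ above $\Sigma$. The new flow $\phi^t$ is MS and has no closed orbits. On $S^n$ it has the six fixed points listed in the theorem.

Let $V$ be the complement of the unstable manifolds of the points of index at most $1$ and the stable manifolds of the points of index at least $2$. It is the union of the orbits crossing $\Sigma$. So
$$\hat V=V/\phi^1=\Sigma\times S^1,$$
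with fundamental domain $\phi^{[0,1]}(\Sigma)$. Put $d=n$ and $Q=\phi^{(0,1)}(\Int B_0)$. Identify $Q$ with $\R^d$ so that the parts over $B^u,B^s$ become $C^u,C^s$. Then $\hat V$, with the domains $B^u\times S^1$ and $B^s\times S^1$, is a completion.

\medskip\noindent{\bf Step 2. The diffeomorphisms $f_\theta$.}
Recall that $N^u=C^u$ and $N^s=g(C^s)$. For admissible $\theta$, put
$$f=\phi^1\circ g^{-1},\qquad f_\theta=f\circ\theta^{-1}.$$
These maps differ from $\phi^1$ only on a compact subset of $Q$, which each orbit visits at most once. The region $M^-$ below $\Sigma$ is still mapped onto $\phi^1(M^-)$. So the non-wandering set and the set $V$ are unchanged, and $V/f_\theta$ is identified with $\hat V$ through the same fundamental domain.

In this domain the unstable manifolds are unchanged, while the stable manifolds are moved by $\theta g$. The only invariant manifolds of positive codimension which meet $Q$ are $W^u_{\sigma^u}$ and $W^s_{\sigma^s}$. Their traces are $\partial N^u$ and $\theta(\partial N^s)$, which are transverse. All new intersections go from a point of index at least $n-1$ to a point of index at most $1$. Hence $f_\theta$ is a gradient-like MS diffeomorphism, and so is $f$.

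Let $\theta,\theta'$ have types $u,v$. We show that $f_\theta$ and $f_{\theta'}$ are conjugate if and only if $u=v$.

\smallskip\noindent{\it Necessity.}
A conjugacy preserves indices, and hence preserves $V$. It fixes $\sigma^s$, because this is the only point of index $1$ whose unstable manifold meets the basins of two different sinks. Likewise it fixes $\sigma^u$. So it induces a homeomorphism of $\hat V$ as in Theorem~\ref{t.pairs}(iii), and $u=v$.

\smallskip\noindent{\it Sufficiency.}
Write $\theta'=k\theta k'$ as in Theorem~\ref{t.pairs}(ii). Define
$$h(f_\theta^jx)=f_{\theta'}^j(kx)\qquad(x\in Q,\ j\in\Z),$$
and let $h$ be the identity elsewhere. Then $hf_\theta=f_{\theta'}h$. On $f^j(Q)$ we have
$$h=f^jkf^{-j}\quad(j\le0),\qquad h=f^jk'^{-1}f^{-j}\quad(j\ge1).$$
The support of $k$ is a compact subset of $Q\setminus N^u$, which lies in the basin of $\alpha$ for $f$. The support of $k'$ is a compact subset of $Q\setminus N^s$, which lies in the basin of $\omega$ for $f$. Thus the supports of these pieces of $h$ shrink to $\alpha$ as $j\to-\infty$ and to $\omega$ as $j\to+\infty$. Therefore $h$ is a homeomorphism.

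\medskip\noindent{\bf Step 3. Stability, uniformly in the word.}
With $T^+$ and $\Omega_1$ from Lemma~\ref{l.exist}, fix the following semi-algebraic subsets of $M$:
\begin{itemize}
\item an open set $\Omega'\supset\Omega_1$ with compact closure in $\Omega$;
\item a compact set $T'\subset T^+$ with $T\subset\Int T'$;
\item an open set $Y'\supset T^+\cup\bigcup_a\nu_a$ with compact closure in $X_0$.
\end{itemize}
Approximate $e\cap T^+$ by a semi-algebraic path $e'$ inside the special finger and inside $T^+$, with its ends in $\Int N^*$ on opposite sides of $T$. Approximate the $\nu_a$ by semi-algebraic loops at a point of $e'$. Inserting the word $c_w$ in these loops gives a path $e'_w$, computable from $w$.

Call a $C^1$ diffeomorphism $\theta$ with compact support in $\Omega'$ {\em $w$-controlled} if $\theta(T')\subset Y'$ and $\theta\circ e'$ is homotopic to $e'_w$ in $Y'$ relative to the ends. These two conditions are open. A smooth $w$-controlled map is admissible of type $w$, and such a map exists by Lemma~\ref{l.exist}.

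\begin{lemm}\label{l.unif}
There is a $C^1$-neighbourhood $\mathcal U$ of $f$ such that, for every $w$, every smooth $w$-controlled $\theta$ and every $f'\in\mathcal U$, the map $f'\circ\theta^{-1}$ is MS and is conjugate to $f_\theta$.
\end{lemm}

\begin{proof}
Let $L^u(f')$ and $L^s(f')$ be the unions of the unstable and of the stable manifolds of positive codimension. They are closed, being the complements of the basins of the sources and of the sinks. For $f'=f$ we have
$$L^u(f')\cap\ol{Y'}=\emptyset,\qquad L^s(f')\cap\ol{\Omega'}\subset\Int T',\qquad f'(M^-)\subset\Int M^-\setminus\ol{\Omega'}.$$
By structural stability, these conditions hold in a path connected neighbourhood $\mathcal U$ of $f$ consisting of MS diffeomorphisms.

Let $F=f'\theta^{-1}$. Since $\theta$ preserves $M^-\supset\Omega'$, the last condition shows that $F$ has the same non-wandering set as $f'$, and that each orbit meets $\Omega'$ at most once. Along an orbit which misses $\Omega'$, the invariant manifolds have the same tangent spaces as for $f'$, so they are transverse.

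Suppose that $x\in\Omega'$ lies on a stable manifold of $F$ of positive codimension. Then $\theta^{-1}(x)\in L^s(f')\cap\Omega'\subset T'$, so $x\in Y'$. The backward orbit of $x$ is the same for $F$ and $f'$. Hence $x$ lies in the basin of a source, and transversality holds at $x$ as well.

Thus $F$ is MS. A path from $f$ to $f'$ in $\mathcal U$ gives a path of MS diffeomorphisms from $f_\theta$ to $F$.
\end{proof}

\noindent{\bf Step 4. The algorithm.}
Fix an algebraic diffeomorphism $f_*$ and a rational $\delta>0$ such that every map at $C^1$-distance less than $\delta$ from $f_*$ belongs to $\mathcal U$. All data fixed so far are independent of $w$.

Given $w$, enumerate all triples consisting of a semi-algebraic map $\theta$, a semi-algebraic homotopy and a rational polynomial map $P$. Stop at the first triple for which:
\begin{enumerate}
\item $\theta$ is a $C^1$ diffeomorphism with compact support in $\Omega'$, and $\theta(T')\subset Y'$;
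\item the homotopy joins $\theta\circ e'$ to $e'_w$ in $Y'$ relative to the ends;
\item $F=\pi\circ P|_M$ is defined, and $\|F\circ\theta-f_*\|_{C^1}<\delta$.
\end{enumerate}
These are first-order statements about real numbers, so they are decidable by Tarski's theorem \cite{Ta}. Output $F_w=F$.

The search stops. Indeed, take the map $\theta_0$ given by Lemma~\ref{l.exist}. It is $C^1$-approximated by maps $x\mapsto\pi(x+\chi(x)P_0(x))$, where $P_0$ is a rational polynomial approximation of $\theta_0-\mathrm{id}$, and $\chi$ is a semi-algebraic $C^1$ cutoff equal to $1$ on $\Omega_1$ and supported in $\Omega'$. A close approximation $\theta$ is $w$-controlled. A homotopy in the open set $Y'$ between semi-algebraic paths can be approximated by a semi-algebraic one. Finally, approximate $f_*\circ\theta^{-1}$ by an algebraic diffeomorphism $F$.

The output is correct. Approximate the map $\theta$ that was found by a smooth $w$-controlled map $\tilde\theta$ with $f'=F_w\circ\tilde\theta\in\mathcal U$. By Lemma~\ref{l.unif}, $F_w=f'\circ\tilde\theta^{-1}$ is MS and is conjugate to $f_{\tilde\theta}$. Step 2 now proves Theorem~\ref{t.main}. \qed

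\medskip\noindent{\bf Proof of Theorem 3$'$.}
Use the flow of Step 1, with $\Sigma$ moved slightly to be smooth and semi-algebraic. Now take $d=n-1\ge4$ and $\hat V=\Sigma$. Let $Q\subset\Int B_0$ be an open $d$-ball, and choose $B^u,B^s$ as long rounded cylinders crossing it. Then $(Q,Q\cap B^u,Q\cap B^s)\cong(\R^d,C^u,C^s)$, and $\Sigma$ is a completion.

An isotopy $\theta_s$ of $Q$ from the identity to $\theta$, stationary near $s=0$ and $s=1$, can be inserted into a flow box $Q\times[0,1]$: replace the orbits by the curves $s\mapsto(\theta_s^{-1}(x),s)$. Insert an isotopy to $g$ in the time interval $[1,2]$ after $\Sigma$, and call the resulting field $\xi$. Then insert an isotopy to an admissible $\theta$ in the interval $[0,1]$, obtaining a flow $\phi_\theta^t$.

The traces of $W^u_{\sigma^u}$ and $W^s_{\sigma^s}$ on $\Sigma$ are $\partial N^u$ and $\theta(\partial N^s)$. So this flow is MS without closed orbits. A topological equivalence preserves $V$, $\sigma^u$ and $\sigma^s$, and induces a homeomorphism of the orbit space $\Sigma$. By Theorem~\ref{t.pairs}, it forces $u=v$.

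Conversely, let $\theta'=k\theta k'$. Put $h(\phi_\theta^tx)=\phi_{\theta'}^t(kx)$ for $x\in\Sigma$, and $h=\mathrm{id}$ off $V$. Outside the time interval $[0,1]$, the map $h$ differs from the identity only in two tubes, which shrink to $\alpha$ and to $\omega$. So $h$ is a topological equivalence.

The proof of Lemma~\ref{l.unif} applies to the traces of the invariant manifolds on $\Sigma$. It gives a convex $C^1$-neighbourhood of $\xi$ with the following property. For each smooth field in it, inserting into its own flow box a $C^2$ isotopy supported in $\Omega'$ and ending at a $w$-controlled map yields an MS field without closed orbits. Fix a field $\xi_*$ in this neighbourhood which is the tangential projection of a rational polynomial field.

Given $w$, search as in Step 4 for such an isotopy which is semi-algebraic. It exists by Lemma~\ref{l.exist} and approximation. Insert it into $\xi_*$, and call the result $\xi_w$. The flow box of $\xi_*$ and the isotopy are computable together with their derivatives, so $\xi_w$ is a computable $C^1$ field. Smoothing the isotopy and then deforming $\xi_*$ to $\xi$ joins $\xi_w$, through MS fields, to a flow $\phi_\theta^t$ with $\theta$ of type $w$. This proves Theorem 3$'$. \qed

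\end{document}
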